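\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\av}{\operatorname{av}}

\begin{document}
\title[Two-sided symmetrization inequalities]{Two-sided symmetrization inequalities and isoperimetric Hardy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the pointwise symmetrization theorem of Mart\'{\i}n and Milman and prove a dimension free converse under convexity. We characterize the target spaces, and the regular isoperimetric profiles, for which symmetrization loses nothing. In particular, convexity does not imply isoperimetric Hardy type, even in the plane.
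\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Symmetrization turns an isoperimetric inequality into estimates for rearrangements, and these into Sobolev inequalities. Whether something is lost on the way is usually decided one geometry at a time, with the help of a nested family of isoperimetric sets. In this paper we study the question on convex spaces, where no such family need exist.

Our starting point is the main theorem of Mart\'{\i}n and Milman \cite[Theorem 1]{MM}. Let $(\Omega,d,\mu)$ be a metric probability space on which gradients vanish a.e.\ on level sets, and let $I$ be concave, continuous and symmetric. The theorem says that the isoperimetric inequality $\mu^+(A)\ge I(\mu(A))$ is equivalent to inequalities of Ledoux, Maz'ya and P\'olya--Szeg\H{o} type, and to
\begin{equation}\label{osc}
f^{**}(t)-f^*(t)\le\rho(t)\,|\nabla f|^{**}(t),\qquad\text{where }\rho(t)=\frac t{I(t)}.
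\end{equation}
As a consequence, for rearrangement invariant (r.i.) spaces $X,Y$, the Poincar\'e inequality
\begin{equation}\label{poin}
\|f-m\|_Y\le C\,\||\nabla f|\|_X,\qquad m\text{ a median of }f,
\end{equation}
holds whenever the operator
\[
Q_Ig(t)=\int_t^{1/2}g(s)\frac{ds}{I(s)}
\]
is bounded from $X$ to $Y$. The space is of \emph{isoperimetric Hardy type} if the converse holds for all $X,Y$ when $I$ is the isoperimetric profile $I_\mu$. This is proved in \cite{MM} for several model spaces. Its relation with E. Milman's convexity condition $\mathrm{Ric}+\mathrm{Hess}\,\Psi\ge0$ is left there as an open problem (cf.\ \cite[Sections 1 and 6.2]{MM}).

Section \ref{s:sym} contains the elementary part of our work. We remove the structural assumptions from \cite[Theorem 1]{MM}, and we replace (\ref{osc}) by the stronger estimate
\[
f^{**}(t)-f^*(t)\le\frac1t\int_0^t\rho(t-s)\,|\nabla f|^*(s)\,ds .
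\]

In Section \ref{s:rev} we show that under convexity the theorem has a converse. First, (\ref{osc}) recovers the profile within the optimal factor $2$ even if it is only assumed in the form $f^{**}-f^*\le\rho$ for $1$-Lipschitz functions. The same is true with any one r.i.\ norm of the gradient. Second, we reverse the P\'olya--Szeg\H{o} inequality, with $Q_I$ replaced by the maximal operator
\[
S_Ig(t)=\sup_{t\le s\le1/2}\frac s{I(s)}\int_s^{1/2}g(r)\frac{dr}r .
\]
For $I=I_\mu$ and \emph{all} $X,Y$, the best constant in (\ref{poin}) then satisfies
\begin{equation}\label{two}
\frac1{160}\sup_{g\text{ nonincreasing}}\frac{\|S_Ig\|_Y}{\|g\|_X}\le C_\mu(X,Y)\le2\,\|Q_I\|_{X\to Y}.
\end{equation}

One would like to have $Q_I$ on both sides of (\ref{two}), that is, to prove that convexity implies isoperimetric Hardy type. This is false. In Sections \ref{s:hardy}--\ref{s:sharp} we determine how much of it is true.
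\begin{enumerate}
\item[(i)] For a given target $Y$, (\ref{poin}) is equivalent to the boundedness of $Q_{I_\mu}$, on every convex space and for every $X$, if and only if the lower Boyd index of $Y$ is positive (Theorem \ref{t:Y}).
\item[(ii)] If $I(t)/t^\theta$ is nondecreasing for some $\theta>1/2$, then every convex space with $I_\mu\simeq I$ is of isoperimetric Hardy type if and only if an explicit quantity $\cH(I)$ is finite (Theorem \ref{t:I}). The statement fails for $\theta=1/2$.
\end{enumerate}
For example, a profile $t\log^\beta(1/t)$ forces isoperimetric Hardy type exactly when $\beta<1$. For $\beta=1$ there is a counterexample $e^{-\Psi}dz$ on $\R^2$ with $\Psi$ convex and real analytic. For each $N>2$ there is a log concave measure on a disc with $I_\mu(t)\simeq t^{1-1/N}$ such that
\[
\|f-m\|_{L^\infty}\preceq\||\nabla f|\|_{L^{N,\infty}},
\]
although the profile predicts only exponential integrability.

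Two ideas are involved. The positive results rest on the Heintze--Karcher estimate for isoperimetric minimizers, in the form developed by Gromov, Morgan \cite{Mo} and E. Milman \cite{E3}. It gives a test function at each scale, and we combine these functions without enlarging the distribution of the gradient. The negative results come from convex potentials on the plane in which different scales of the profile are realized in different directions, so that no ray meets many of them. Earlier work is discussed further in Section \ref{s:notes}.

\section{Background}

Let $(\Omega,d,\mu)$ be a separable metric space with a Borel probability measure. We write $Lip(\Omega)$ for the functions that are Lipschitz on each ball, and $|\nabla f|(x)=\limsup_{y\to x}|f(x)-f(y)|/d(x,y)$, which is $0$ at isolated points. Put
\[
\mu_f(s)=\mu\{|f|>s\},\quad f^*(t)=\inf\{s\ge0:\mu_f(s)\le t\},\quad f^{**}(t)=\frac1t\int_0^tf^*.
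\]
With $A_h=\{d(\cdot,A)<h\}$, the \textbf{perimeter} and the \textbf{isoperimetric profile} are
\[
\mu^+(A)=\liminf_{h\to0}\frac{\mu(A_h)-\mu(A)}h,\qquad I_\mu(t)=\inf_{\mu(A)=t}\mu^+(A).
\]
We use two facts from \cite[Section 3]{BH}. The co-area inequality $\int|\nabla f|\,d\mu\ge\int_0^\infty\mu^+\{|f|>s\}\,ds$ holds for $f\in Lip(\Omega)$. If $\mu^+(A)<\infty$, there are Lipschitz functions $0\le f_n\le1$ with
\begin{equation}\label{approx}
f_n\to\chi_A\text{ in }L^1,\qquad\limsup_n\int|\nabla f_n|\,d\mu\le\mu^+(A).
\end{equation}
The symbols $\preceq$ and $\simeq$ denote inequality and equivalence up to constants. Profiles are compared on $(0,1/2]$. The functions $Q_Ig$ and $S_Ig$ are extended by zero to $(1/2,1)$.

\subsection{Rearrangement invariant spaces}
An r.i.\ space $X$ is given by an r.i.\ Banach function norm on $(0,1)$ in the sense of \cite{BS}, and $\|f\|_X=\|f^*\|_X$ for functions on $\Omega$. Its fundamental function is $\phi_X(t)=\|\chi_{(0,t)}\|_X$. The following facts are in \cite[Chapters 2 and 3]{BS}. If $f^{**}\le g^{**}$, then $\|f\|_X\le\|g\|_X$. Moreover,
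\[
\phi_X(t)f^{**}(t)\le\|f\|_X,\qquad\|f(\cdot/\lambda)\|_X\le\lambda\|f\|_X\quad(\lambda\ge1).
\]
The operator $Qg(t)=\int_t^1g(s)\,ds/s$ is bounded on $Y$ if and only if the lower Boyd index $\underline\alpha_Y$ is positive.

Let $C_\mu(X,Y)$ be the best constant in (\ref{poin}) over all $f\in Lip(\Omega)$. For any constant $c$ we have $|m-c|\le(f-c)^{**}(1/2)$, and hence $\|f-m\|_Y\le3\|f-c\|_Y$. So it does not matter which constant is subtracted in (\ref{poin}).

\begin{definition}
The space is of \textbf{isoperimetric Hardy type} if, for all r.i.\ spaces $X,Y$, we have $C_\mu(X,Y)<\infty$ exactly when $Q_{I_\mu}:X\to Y$ is bounded.\footnote{The definition in \cite{MM} is worded for isoperimetric estimators. We use the largest one, the profile itself, so our counterexamples apply to that wording as well.}
\end{definition}

\subsection{Convex spaces}
\begin{definition}
A \textbf{smooth convex space} is a complete connected oriented Riemannian manifold of dimension $n\ge2$ with a probability measure $e^{-\Psi}d\mathrm{vol}$, where $\Psi\in C^2$ and $\mathrm{Ric}+\mathrm{Hess}\,\Psi\ge0$. A \textbf{convex space} is either a smooth convex space or $\R^n$, $n\ge2$, with an absolutely continuous log concave probability measure.
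\end{definition}

On a convex space $I=I_\mu$ is concave, continuous, positive on $(0,1)$ and symmetric about $1/2$ (cf.\ \cite[Theorem 1.8 and Section 6]{E1}). In particular $I$ and $\rho$ are nondecreasing on $(0,1/2]$. Gradients of Lipschitz functions vanish a.e.\ on level sets.

We also need the following result of Morgan \cite{Mo} (cf.\ \cite[Section 2, especially Proposition 2.2 and Theorem 2.3]{E3}). On a smooth convex space, for each $0<v<1$ there is a set $A$ with $\mu(A)=v$ such that $A$ and its complement both minimize perimeter for their measure. Each of these two sets $B$ satisfies, with $w=\mu(B)$ and some number $H$ not exceeding the left derivative of $I$ at $w$,
\begin{equation}\label{HK}
\mu(B_r)\le w+I(w)\int_0^re^{Hs}ds,\qquad r>0.
\end{equation}

\section{Symmetrization and isoperimetry}\label{s:sym}

If the derivative of $f^*$ is read as a measure, neither concavity of $I$ nor a condition on level sets is needed. In the next theorem $f$ ranges over the functions in $Lip(\Omega)$ with $|\nabla f|\in L^1$.

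\begin{theorem}\label{t:sym}
Let $I:[0,1]\to[0,\infty)$ be lower semicontinuous, with $I(0)=I(1)=0$. The following are equivalent.
\begin{enumerate}
\item Isoperimetric inequality: $\mu^+(A)\ge I(\mu(A))$ for all Borel sets $A$.
\item Ledoux's inequality: $\int_0^\infty I(\mu_f(s))\,ds\le\int|\nabla f|\,d\mu$.
\item Maz'ya's inequality: for $0<a<b<1$,
\[
\int_{(a,b]}I\,d(-f^*)\le\int_{\{f^*(b)<|f|<f^*(a)\}}|\nabla f|\,d\mu .
\]
\item P\'olya--Szeg\H{o} inequality: the measure $I\,d(-f^*)$ on $(0,1)$ has a density $\gamma$, and $\gamma^{**}\le|\nabla f|^{**}$.
\end{enumerate}
If $I>0$ and $\rho(t)=t/I(t)$ is nondecreasing on $(0,1)$, they are also equivalent to (\ref{osc}) and to
\begin{enumerate}
\item[(5)] Oscillation inequality: for $0<t<1$,
\[
f^{**}(t)-f^*(t)\le\frac1t\int_0^t\rho(t-s)\,|\nabla f|^*(s)\,ds .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
$\mathbf{(1)\Leftrightarrow(2).}$ The co-area inequality gives (2). Conversely, the functions in (\ref{approx}) satisfy $\mu_{f_n}(s)\to\mu(A)$ for $0<s<1$. Lower semicontinuity and Fatou's lemma give (1).

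$\mathbf{(2)\Rightarrow(3).}$ Let $0\le\alpha<\alpha'<\beta'<\beta$. The gradient of $\min\{(|f|-\alpha')_+,\beta'-\alpha'\}$ is at most $|\nabla f|$, and it vanishes at every point outside $\{\alpha<|f|<\beta\}$. Apply (2) to this function and let $\alpha'\to\alpha$, $\beta'\to\beta$. We get
\[
\int_\alpha^\beta I(\mu_f(s))\,ds\le\int_{\{\alpha<|f|<\beta\}}|\nabla f|\,d\mu .
\]
Now $a<\mu_f(s)\le b$ if and only if $f^*(b)\le s<f^*(a)$. Thus, on $(0,1)$, the measure $d(-f^*)$ is the image of Lebesgue measure under $\mu_f$, and (3) follows.

$\mathbf{(3)\Rightarrow(4).}$ The set on the right of (3) has measure at most $b-a$, and disjoint intervals give disjoint sets. Hence $\int_EI\,d(-f^*)\le\int_0^{|E|}|\nabla f|^*$ for finite unions $E$ of intervals $(a,b]$. The estimate passes to open sets and then to Borel sets. This is (4).

$\mathbf{(4)\Rightarrow(2).}$ Since $I(0)=I(1)=0$, the left side of (2) equals $\int_0^1\gamma$.

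$\mathbf{(4)\Rightarrow(5).}$ By Fubini's theorem, the Hardy--Littlewood inequality and Hardy's lemma,
\begin{align*}
t\,(f^{**}(t)-f^*(t))&=\int_{(0,t]}s\,d(-f^*)(s)=\int_0^t\rho\,\gamma\\
&\le\int_0^t\rho(t-s)\gamma^*(s)\,ds\le\int_0^t\rho(t-s)|\nabla f|^*(s)\,ds .
\end{align*}

$\mathbf{(5)\Rightarrow(1).}$ Clearly (5) implies (\ref{osc}). Apply (\ref{osc}) to the functions in (\ref{approx}), with $0<\mu(A)<t<1$. In the limit, $\mu(A)I(t)/t\le\mu^+(A)$. Now let $t\downarrow\mu(A)$.
\end{proof}

\section{Reverse inequalities under convexity}\label{s:rev}

In this section $(\Omega,d,\mu)$ is a convex space, $I=I_\mu$ and $\rho(t)=t/I(t)$. We first extract from (\ref{HK}) a substitute for the coordinate function of the model spaces. It depends on the scale.

\begin{lemma}\label{l:u}
For each $0<v<1/2$ there is a $1$-Lipschitz function $u$ such that
\begin{equation}\label{u}
\mu\{u<r\}\le ve^{r/\rho(v)},\qquad\mu\{u\le-r\}\ge v-rI(v),\qquad r>0.
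\end{equation}
In particular $\mu\{u<0\}=\mu\{u\le0\}=v$.
\end{lemma}

\begin{proof}
In the smooth case take $A$ as in (\ref{HK}), and let $u=d(\cdot,A)-d(\cdot,\Omega\setminus A)$. By concavity and symmetry of $I$, we have $H\le I(v)/v$ for $A$ and $H\le0$ for its complement. This gives (\ref{u}).

Now let $\mu$ be log concave on $\R^n$. Gaussian convolutions give smooth convex spaces $(\R^n,\mu_j)$ with $\mu_j\to\mu$ in total variation. Let $I_j$ be their profiles. Suppose $\mu(A)=v$ and $\mu^+(A)<\infty$. Apply Ledoux's inequality for $\mu_j$ to $(1-d(\cdot,A)/h)_+$. By concavity of $I_j$,
\[
I_j(v)\min\Big\{\frac{\mu_j(A)}v,\frac{1-\mu_j(A_h)}{1-v}\Big\}\le\frac{\mu_j(A_h\setminus A)}h .
\]
Letting $j\to\infty$ and then $h\to0$, we obtain $\limsup_jI_j(v)\le I(v)$.

Let $u_j$ satisfy (\ref{u}) for $\mu_j$. Some fixed ball has $\mu_j$-measure greater than $1-v$ for all $j$, so every $u_j$ has a zero in it. Hence a subsequence converges locally uniformly to a $1$-Lipschitz function $u$. Along it,
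\[
\mu\{u<r\}\le\liminf\mu_j\{u_j<r\},\qquad\mu\{u\le-r\}\ge\limsup\mu_j\{u_j\le-r\},
\]
and (\ref{u}) follows.
\end{proof}

\begin{theorem}\label{t:rev}
On every convex space the following statements hold.
\begin{enumerate}
\item Reverse oscillation inequality: for each $0<t<1/2$ there is a $1$-Lipschitz function $f\ge0$ with $\mu\{f>0\}=t$ and
\[
f^{**}(t)-f^*(t)\ge\tfrac12\rho(t).
\]
\item Reverse P\'olya--Szeg\H{o} inequality: for each nonincreasing $g:(0,1)\to[0,\infty)$ and each $0<\varepsilon<1/2$ there is a Lipschitz function $f\ge0$ with $\mu\{f>0\}\le1/2$,
\[
|\nabla f|^*\le g,\qquad\text{and}\qquad f^*(t/5)\ge\tfrac1{32}S_Ig(t)\quad(\varepsilon\le t\le1/2).
\]
\item The two-sided estimate (\ref{two}) holds for all r.i.\ spaces $X,Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $u$ from Lemma \ref{l:u} with $v=t$, and let $f=(-u)_+$. Then $f^*(t)=0$ and
\[
tf^{**}(t)\ge\int_0^\infty(t-rI(t))_+\,dr=\frac{t^2}{2I(t)}.
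\]

(2) Put $\Gamma(s)=\rho(s)\int_s^{1/4}g(r)\,dr/r$ and $s_0=1/4$. Call the numbers $2^{-n}$ dyadic. Let $s_j$ be the largest dyadic number in $[\varepsilon/4,s_{j-1})$ with $\Gamma(s_j)>2\Gamma(s_{j-1})$, and stop when there is none. For $j\ge1$ let $u_j$ be given by Lemma \ref{l:u} with $v=s_j$. Define
\[
w_j=s_j\exp\frac{(u_j)_+}{\rho(s_j)},\qquad f_j=\rho(s_j)\int_{\min\{w_j,s_{j-1}\}}^{s_{j-1}}g(r)\frac{dr}r,\qquad f=\max\{0,f_1,f_2,\dots\}.
\]
By (\ref{u}), $\mu\{w_j=s_j\}=s_j$ and $\mu\{w_j<r\}\le r$. Therefore $\mu\{f>0\}\le\sum_js_{j-1}\le1/2$.

Each $f_j$ is Lipschitz, and the chain rule gives $|\nabla f_j|\le g(w_j)\chi_{\{s_j<w_j<s_{j-1}\}}$ a.e. Also $|\nabla f|\le\max_j|\nabla f_j|$ a.e. Since $g$ is nonincreasing,
\begin{align*}
\mu\{|\nabla f|>g(r)\}&\le\sum_j\mu\{s_j<w_j<\min\{r,s_{j-1}\}\}\\
&\le\sum_j(\min\{r,s_{j-1}\}-s_j)_+\le r .
\end{align*}
Thus $|\nabla f|^*\le g$.

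On $\{w_j=s_j\}$ we have $f_j\ge\Gamma(s_j)-\Gamma(s_{j-1})\ge\Gamma(s_j)/2$, because $\rho$ is nondecreasing. If $s\in[\varepsilon/4,1/8]$ is dyadic and $j$ is the last index with $s_j\ge s$, then $\Gamma(s)\le2\Gamma(s_j)$. So $f\ge\Gamma(s)/4$ on a set of measure at least $s$.

Finally, let $\varepsilon\le t\le\tau\le1/2$, and choose a dyadic $s\le1/8$ with $\tau/4\le s\le\tau$. Then $\rho(\tau)\le4\rho(s)$ and $\int_\tau^{1/2}g\,dr/r\le2\int_s^{1/4}g\,dr/r$. Since $t/5<s$,
\[
\rho(\tau)\int_\tau^{1/2}g(r)\frac{dr}r\le8\Gamma(s)\le32f^*(t/5).
\]

(3) The function in (2) has median $0$. Hence
\[
\|\chi_{[\varepsilon,1/2]}S_Ig\|_Y\le160\|f\|_Y\le160\,C_\mu(X,Y)\|g\|_X,
\]
and we let $\varepsilon\to0$. For the upper bound, which is the one in \cite{MM}, apply Theorem \ref{t:sym}(4) to $(f-m)_\pm$. The rearrangements of these functions vanish at $1/2$. So they equal $Q_I\gamma_\pm$, where $\|\gamma_\pm\|_X\le\||\nabla f|\|_X$.
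\end{proof}

Up to a factor $2$, the list in Theorem \ref{t:sym} can now be extended by an inequality that involves a single norm.

\begin{corollary}\label{c:single}
Let $X$ be any r.i.\ space and let $J$ be any positive function on $(0,1/2)$. Consider the inequality
\begin{equation}\label{single}
\sup_{0<t<1/2}\phi_X(t)\frac{J(t)}t\big(f^{**}(t)-f^*(t)\big)\le\||\nabla f|\|_X,\qquad f\in Lip(\Omega).
\end{equation}
Then $I_\mu\ge J$ implies (\ref{single}), and (\ref{single}) implies $I_\mu\ge J/2$. Moreover, for every r.i.\ space $Y$,
\begin{equation}\label{fund}
I_\mu(t)\ge\frac{t\,\phi_Y(t)}{2\,C_\mu(X,Y)\,\phi_X(t)},\qquad0<t<1/2.
\end{equation}
\end{corollary}

\begin{proof}
The first implication follows from (\ref{osc}). The function in Theorem \ref{t:rev}(1) has median $0$, and it satisfies $\||\nabla f|\|_X\le\phi_X(t)$ and $\|f\|_Y\ge\phi_Y(t)\rho(t)/2$. Testing with it gives the other two assertions.
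\end{proof}

\begin{remark}
The factor $1/2$ is optimal. The uniform measure on $[0,1]\times[0,\varepsilon]$, $\varepsilon<1$, has $I_\mu(t)=\min\{1,\sqrt{\pi t/\varepsilon}\}$ on $(0,1/2]$. By Theorem \ref{t:sym}(5), inequality (\ref{single}) holds with $X=L^\infty$ and $J(t)=t/(t/2+\sqrt\varepsilon)$. Here $I_\mu(t)/J(t)\to1/2$ as $\varepsilon\to0$.
\end{remark}

\section{Isoperimetric Hardy type}\label{s:hardy}

We now ask when the two sides of (\ref{two}) are comparable. We first fix the target, and then the profile.

\begin{theorem}\label{t:Y}
For an r.i.\ space $Y$ the following are equivalent.
\begin{enumerate}
\item $\underline\alpha_Y>0$.
\item On every convex space and for every r.i.\ space $X$, the Poincar\'e inequality (\ref{poin}) holds if and only if $Q_{I_\mu}:X\to Y$ is bounded.
\item The same is true for every log concave probability density on $\R^2$.
\end{enumerate}
In this case, with a universal constant $C$,
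\[
\tfrac12C_\mu(X,Y)\le\|Q_{I_\mu}\|_{X\to Y}\le C\,\|Q\|_{Y\to Y}\,C_\mu(X,Y).
\]
\end{theorem}

Let $I$ be positive and continuous on $(0,1/2]$, with $\rho(t)=t/I(t)$ nondecreasing. As long as these numbers exist, define
\begin{equation}\label{blocks}
t_k=\max\{t\le1/2:\rho(t)=2^{-k}\rho(1/2)\}\quad(k\ge0),\qquad\ell_k=\int_{t_k}^{t_{k-1}}\frac{ds}{I(s)}\quad(k\ge1).
\end{equation}
Taking the supremum over the $n$ for which $t_n$ exists, put
\[
\cH(I)=\sup_n\sum_{k=1}^n\frac{\ell_k}{\max_{k\le i\le n}\ell_i}.
\]

\begin{theorem}\label{t:I}
Let $I$ be as above.
\begin{enumerate}
\item[(a)] If $\cH(I)<\infty$, then every convex space with $I_\mu\simeq I$ is of isoperimetric Hardy type.
\item[(b)] Suppose that $\cH(I)=\infty$ and that $I(t)/t^\theta$ is nondecreasing for some $\theta>1/2$. Then there is a log concave probability measure on $\R^2$ with $I_\mu\simeq I$ which is not of isoperimetric Hardy type. If moreover $\int_0dt/I(t)=\infty$, its density can be taken to be $e^{-\Psi}$ with $\Psi$ convex and real analytic on $\R^2$.
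\end{enumerate}
\end{theorem}

Here we prove the positive assertions. The implication $(3)\Rightarrow(1)$ of Theorem \ref{t:Y} and part (b) of Theorem \ref{t:I} are proved in Section \ref{s:sharp}.

\begin{lemma}\label{l:mono}
Let $I$ be the profile of a convex space. If $\|Q_Ig\|_Y\le A\|g\|_X$ for all nonincreasing $g\ge0$, then $\|Q_I\|_{X\to Y}\le8A$.
\end{lemma}

\begin{proof}
Given $g\ge0$, let $\bar g$ be its average on each interval $(2^{-n-1},2^{-n}]$, and let $\hat g(s)=\sup_{r\ge s}\bar g(r)$. Then $\hat g(s)\le\bar g^*(s/2)$ a.e., so $\|\hat g\|_X\le2\|g\|_X$. On each of these intervals in $(0,1/2]$, the function $I$ varies by a factor at most $2$. Hence $Q_Ig(t)\le2Q_I\hat g(t/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Y}, $(1)\Rightarrow(2)\Rightarrow(3)$]
Let $I=I_\mu$ and let $g$ be nonincreasing. For $s\le1/2$,
\[
S_Ig(s/2)\ge\rho(s/2)g(s)\log2\ge\rho(s)g(s)/3 .
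\]
Integration gives $Q_Ig(t)\le3\,Q(S_Ig)(t/2)$. Now (\ref{two}) and Lemma \ref{l:mono} give (2), together with the stated estimate. Trivially (2) implies (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:I}(a)]
Let $g$ be nonincreasing, let $0<t\le1/2$, and let $n$ be the last index with $t_n\ge t$. The function $\rho$ varies by a factor at most $2$ on $[t,t_n]$ and on each $[t_k,t_{k-1}]$. So for $k\le n$ the integral of $g/I$ over any one of these intervals is at most $2S_Ig(t)$.

The averages $g_k=\ell_k^{-1}\int_{t_k}^{t_{k-1}}g/I$ are nondecreasing in $k$. Hence $g_k\le g_i\le2S_Ig(t)/\ell_i$ whenever $k\le i\le n$. It follows that
\[
Q_Ig(t)\le2S_Ig(t)+\sum_{k=1}^ng_k\ell_k\le2(1+\cH(I))\,S_Ig(t).
\]
Since $Q_{I_\mu}\simeq Q_I$ and $S_{I_\mu}\simeq S_I$, we conclude by (\ref{two}) and Lemma \ref{l:mono}.
\end{proof}

\section{Model measures on the plane}\label{s:model}

Fix $0<\kappa<1/2$. Let $\rho$ be continuous and nondecreasing on $(0,1/2]$, with $\rho(0+)=0$, $\rho(1/2)=1$ and $\rho(t)t^{-\kappa}$ nonincreasing. Let $I(t)=t/\rho(t)$, and take $t_k,\ell_k$ from (\ref{blocks}). Then $\rho(t_k)=2^{-k}$ and $t_{k-1}\ge2^{1/\kappa}t_k$. Define levels $y_k$ by
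\[
4^{-k}e^{-y_k}=2t_k .
\]
Thus $y_0=0$. Since $y_k-y_{k-1}=\log(t_{k-1}/4t_k)\ge(1-2\kappa)\log(t_{k-1}/t_k)$,
\begin{equation}\label{sigma}
\sigma_k:=2^{-k}(y_k-y_{k-1})\simeq\ell_k\succeq2^{-k}.
\end{equation}
For $0<s\le1$ put $\varphi_k(s)=2^{-k}\min\{1,\sqrt{s/t_k}\}$. Then
\begin{equation}\label{phi}
\varphi_k\le\rho\ \text{ on }(0,1/2],\qquad\varphi_k(s)\le(s/t_k)^{1/2-\kappa}\rho(s)\ \text{ for }s\le t_k .
\end{equation}

A disc of radius $2^{-k}$ on which the potential is close to $y_k$ has measure about $t_k$ and perimeter about $I(t_k)$. We shall arrange for such discs to occur in all directions for some $k$, and only near one direction for the others.

\subsection{The data}
Choose a number $R_0\ge8$, a set $\cR$ of nonnegative integers containing $0$, and a partition of the remaining positive integers into finite intervals $P$. Constants in this section depend only on $\kappa$ and $R_0$.

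Define a concave function $R$ on $[0,\infty)$ by $R(0)=R_0$ and $R'(y)=2^{-k}$, where $k$ is the least element of $\cR$ with $y_k>y$. If there is no such element, put $R'(y)=0$. Let $W(r)=\min\{y\ge0:R(y)\ge r\}$, with $\min\emptyset=\infty$. The function $W$ is convex and nondecreasing.

For $P=\{a+1,\dots,b\}$, let $p$ be the largest element of $\cR$ below $P$, and put $R_P=R(y_b)$. Let $U_P:\R\to\R$ be the convex piecewise linear function with $U_P(R_P)=y_b$ which has slope $2^k$ where its value lies in $(y_{k-1},y_k)$, $k\in P$, and is continued linearly at both ends. Define $\delta_P$ by $U_P(R_P-\delta_P)=y_p$, that is,
\[
\delta_P=2^{-a-1}(y_a-y_p)+\sum_{k\in P}\sigma_k .
\]
We assume that
\begin{equation}\label{room}
\sum_P\sqrt{\delta_P/R_P}\le1/4 .
\end{equation}
Finally, allowing also $P=\emptyset$, put $\rho_P=\sup_{k\in\cR\cup P}\varphi_k$ and
\[
T_th=\sup_P\int_t^1h^{**}(s)\big(\rho_P(s)+\rho(t)\big)\frac{ds}s,\qquad0<t\le1/2 .
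\]

\begin{proposition}\label{p:model}
Under (\ref{room}) there is a log concave probability measure $\mu$ on $\R^2$ with $I_\mu\simeq I$ and the following property. For each $f\in Lip(\R^2)$ there is a constant $c$ such that
\begin{equation}\label{dir}
(f-c)^{**}(t)\preceq T_t|\nabla f|,\qquad0<t\le1/2 .
\end{equation}
If $\int_0dt/I(t)=\infty$, we can take $d\mu=e^{-\Psi}dz$ with $\Psi$ convex and real analytic on $\R^2$.
\end{proposition}

The gain over Theorem \ref{t:sym} is that the supremum over $P$ stands outside the integral. The proof occupies the rest of the section.

\subsection{The potential}
Fix $P$. We have $R'\le2^{-b-1}$ above the level $y_p$, while $U_P$ has slope at most $2^b$. Therefore
\begin{equation}\label{UW}
U_P<W\ \text{ on }(R_P,\infty),\qquad U_P\ge W\ \text{ on }[R_P-\delta_P,R_P].
\end{equation}
Let $\theta_P$ be a unit vector, and suppose that $\langle z,\theta_P\rangle=R_P-q$ with $q\ge2\delta_P$. Below the level $y_p$ the slope of $W$ is at most $2^a$, and $R(y_p)-|z|\le q$. So
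\[
U_P(\langle z,\theta_P\rangle)=y_p-2^{a+1}(q-\delta_P)\le y_p-2^aq\le W(|z|).
\]
Hence $U_P(\langle z,\theta_P\rangle)$ can exceed $W(|z|)$ only in the cap
\[
N_P=\{z:|z|\le R_P,\ \langle z,\theta_P\rangle\ge R_P-2\delta_P\}.
\]
In $N_P$ the angle between $z$ and $\theta_P$ has cosine at least $1-2\delta_P/R_P\ge7/8$, and it is at most $\pi\sqrt{\delta_P/R_P}$. By (\ref{room}) we can choose the $\theta_P$ so that each ray from the origin meets at most one cap, and some ray meets none. Define
\[
V(z)=\max\Big\{W(|z|),\ \sup_PU_P(\langle z,\theta_P\rangle)\Big\},\qquad d\mu=Z^{-1}e^{-V}dz .
\]
The function $V$ is convex and vanishes on $B(0,4)$, and $V(z)\ge2(|z|-R_0)$. Thus $Z\simeq1$. We record three properties.

\smallskip\noindent\textbf{(V1)} \emph{If $|\omega|=1$, $r\ge0$ and $0<\tau\le1$, then $V\le V(r\omega)$ on the disc $D_\omega(r,\tau)=B((r-2\tau)\omega,\tau)$.}

For $r\le2$ the disc lies in $B(0,4)$. For $r>2$ it lies in the convex hull of $r\omega$ and $B(0,r/2)$. So it suffices to check that $V(z)\le V(r\omega)$ when $|z|\le r/2$. Outside the caps this follows from the monotonicity of $W$. If $z\in N_P$, then $r>R_P$, and $V(z)\le y_b\le W(r)$.

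\smallskip\noindent\textbf{(V2)} \emph{On each ray, $V$ is nondecreasing and piecewise linear where it is finite. There is a $P$, possibly empty, such that every piece of positive slope has an index $k\in\cR\cup P$, $k\ge1$, for which the slope lies in $(2^{k-1},2^k]$ and $V\le y_k$ on the piece.}

This is clear for pieces coming from $W$. The other pieces lie in one cap $N_P$, where $U_P\le y_b$ and the cosine is at least $7/8$. We give the initial flat piece the index $0$. By convexity, the indices are nondecreasing along the ray.

\smallskip\noindent\textbf{(V3)} \emph{For each $k\ge1$ there is a point $z_k$ with $V(z_k)=y_k$ and $V(z)\ge y_k-2^k|z-z_k|$ for all $z$.}

If $k\in\cR$, take the point of modulus $R(y_k)$ on a ray that meets no cap. If $k\in P$, take $z_k=U_P^{-1}(y_k)\theta_P$ and use (\ref{UW}).

\subsection{The profile}
Write $K_y=\{V\le y\}$, and let $\av_S$ denote the Lebesgue average over $S$. We use the Poincar\'e inequality for a convex set $K\subset\R^2$ and a measurable subset $S$ (cf.\ \cite[Lemmas 7.12 and 7.16]{GT}):
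\begin{equation}\label{GT}
\int_K|u-\av_Su|\,dz\preceq\frac{(\operatorname{diam}K)^3}{|S|}\int_K|\nabla u|\,dz .
\end{equation}

\begin{lemma}\label{l:sparse}
Let $n\ge1$ and $y\ge y_{n-1}$. Suppose that $0\le u\in Lip(\R^2)$ vanishes on at least half of the area of every disc of radius $2^{-n}$ contained in $K_y$. Then
\[
\int u\,d\mu\preceq2^{-n}\int|\nabla u|\,d\mu .
\]
\end{lemma}

\begin{proof}
By truncation we may assume that $u$ is bounded. Put $\tau=2^{-n}$ and let $0\le h\le y$. For $z\in K_h$, the convex set $K_h\cap B(z,3\tau)$ contains a disc of radius $\tau$, by (V1). Apply (\ref{GT}) to this set, with $S$ the zero set of $u$ in it, and sum over a maximal $\tau$-separated family of points $z\in K_h$. This gives $\int_{K_h}u\,dz\preceq\tau\int_{K_h}|\nabla u|\,dz$. Since
\[
e^{-V}\chi_{K_y}=e^{-y}\chi_{K_y}+\int_0^ye^{-h}\chi_{K_h}\,dh,
\]
we get $\int_{K_y}u\,d\mu\preceq\tau\int|\nabla u|\,d\mu$.

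Let $\eta(r)=\min\{r,r^2/4\}$. Then $\eta\le r$, $\eta'\le r/2$, and $\eta=r$ wherever $\partial_rV\ne0$. Integrate $\partial_r(u\eta e^{-V})$ along each ray. The boundary term is nonnegative, so
\[
\int u\,\partial_rV\,d\mu\le\int|\nabla u|\,d\mu+\frac12\int u\,d\mu .
\]
By (V2), $\partial_rV\ge2^{n-1}$ where $y<V<\infty$. Therefore
\[
\int_{\R^2\setminus K_y}u\,d\mu\le2\tau\int|\nabla u|\,d\mu+\tau\int u\,d\mu .
\]
Add the two estimates and use $\tau\le1/2$.
\end{proof}

Let $t_n\le t\le t_{n-1}$. Half of a disc of radius $2^{-n}$ in $K_{y_{n-1}}$ has measure at least $c_0t_{n-1}$, where $c_0=\pi/(4Z)<1$. If $\mu(A)=c_0t/2$ and $\mu^+(A)<\infty$, then Lemma \ref{l:sparse} applies to $(1-d(\cdot,A)/h)_+$ for small $h$. It gives $\mu^+(A)\succeq2^n\mu(A)$. Hence
\[
I_\mu(t)\ge I_\mu(c_0t/2)\succeq2^nt\simeq I(t).
\]

Conversely, by (V1) and (V3) there is a disc of radius $2^{-n}$ on which $y_n-3\le V\le y_n$. The concentric disc $B$ of half the radius has $\mu(B)\simeq t_n$, $\mu(B)\le1/2$ and $\mu^+(B)\preceq2^n\mu(B)$. By concavity and monotonicity of $I_\mu$,
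\[
I_\mu(t)\le\mu^+(B)\max\{1,t/\mu(B)\}\preceq2^nt .
\]
Thus $I_\mu\simeq I$.

\subsection{The pointwise estimate}
We may assume that $|\nabla f|\in L^1(\mu)$. Put $G=|\nabla f|^{**}$ and $c=\av_{B(0,1)}f$. Suppose that $V\le h$ on a disc $D$ of radius $\tau\le1$. Then $Z^{-1}e^{-h}\chi_D\,dz\le d\mu$, so the Hardy--Littlewood inequality gives
\begin{equation}\label{avg}
\av_D|\nabla f|\le G(\pi\tau^2e^{-h}/Z)\preceq G(\tau^2e^{-h}).
\end{equation}

Fix $t\in[t_n,t_{n-1}]$ and define $y$ by $4^{-n}e^{-y}=t/2$. Then $y\ge y_{n-1}$. We claim that every disc $D=B(r_0\omega,2^{-n})\subset K_y$ satisfies
\begin{equation}\label{claim}
\av_D|f-c|\preceq T_t|\nabla f| .
\end{equation}

We deform $B(0,1)=D_\omega(2,1)$ into $D_\omega(r_0,2^{-n})$ through discs $D_\omega(r,\tau)$, letting $r$ run from $2$ to $r_0$. On a piece of the ray with index $k$ we keep $\tau=2^{-\min\{k,n\}}$. At the end of the piece we keep $r$ fixed and decrease $\tau$ continuously to its next value. After the last piece that value is $2^{-n}$.

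The quantity $s=\tau^2e^{-V(r\omega)}$ is nonincreasing along the deformation and stays in $[t/2,1]$. By (V1) and (\ref{avg}), the average of $f$ over the moving disc changes by at most a constant times
\[
\int G(s)\,(|dr|+|d\tau|).
\]
The flat piece has length at most $R_0$ and contributes $\preceq G(1)$. On a piece of index $k\ge1$ we have $dr\le2^{1-k}dV\le2\tau|ds|/s$. While $\tau$ decreases, $|d\tau|=\tau|ds|/(2s)$.

Consider a piece of index $k<n$, together with the decrease that follows it. There $\tau\le2^{-k}$ and $\tau^2\le se^{y_k}=4^{-k}s/(2t_k)$, so $\tau\le\varphi_k(s)$. At all other times $\tau=2^{-n}\le\rho(t)$. With $P$ given by (V2), the total change is therefore
\[
\preceq G(1)+\int_{t/2}^1G(s)\big(\rho_P(s)+\rho(t)\big)\frac{ds}s .
\]

It remains to translate $D_\omega(r_0,2^{-n})$ onto $D$, inside the convex set $K_y$, and to apply (\ref{GT}) on $D$. By (\ref{avg}), each of these steps costs $\preceq\rho(t)G(t/2)$. The part of the last integral over $[t/2,t]$ has the same bound, by (\ref{phi}). Finally,
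\[
\rho(t)G(t/2)\preceq\rho(t)\int_t^{2t}G\,\frac{ds}s,\qquad G(1)\preceq\int_{1/2}^1G\varphi_0\,\frac{ds}s,
\]
and both are at most $T_t|\nabla f|$. This proves (\ref{claim}).

Let $\Lambda$ be a sufficiently large constant multiple of $T_t|\nabla f|$, and put $u=(|f-c|-\Lambda)_+$. By (\ref{claim}) and Chebyshev's inequality, $u$ satisfies the hypothesis of Lemma \ref{l:sparse}. So does $(u-u^*(s))_+$, which vanishes off a set of measure at most $s$. Consequently
\[
u^{**}(1)\preceq\rho(t)G(1),\qquad u^{**}(s)-u^*(s)=\frac1s\int(u-u^*(s))_+\,d\mu\preceq\rho(t)G(s).
\]
It follows that
\[
u^{**}(t)=u^{**}(1)+\int_t^1(u^{**}(s)-u^*(s))\frac{ds}s\preceq T_t|\nabla f| .
\]
Since $(f-c)^{**}\le\Lambda+u^{**}$, we obtain (\ref{dir}).

\subsection{Smoothing}
If $R$ is bounded, then $\sum_{k\in\cR}\sigma_k<\infty$, and $\sum_P\delta_P<\infty$ by (\ref{room}). Then $\sum_k\ell_k<\infty$ by (\ref{sigma}). So if $\int_0dt/I(t)=\infty$, the function $R$ is unbounded and $V$ is finite on $\R^2$.

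By Azagra's theorem \cite[Theorem 1]{Az}, there is then a real analytic convex function $\tilde V$ with $V-1\le\tilde V\le V$. Replacing $V$ by $\tilde V$ changes measures, perimeters and the functions $h^{**}$ by bounded factors. Both profiles are concave, so they are equivalent, and (\ref{dir}) persists. This completes the proof of Proposition \ref{p:model}.\qed

\section{Sharpness of the results}\label{s:sharp}

\subsection{Targets with lower index zero}
We adapt the profile to a given function $h$, in such a way that the isoperimetric Hardy operator produces $Qh$ while the geometry produces only $h$.

\begin{proposition}\label{p:h}
Let $0<\kappa<1/2$. Let $h>0$ be nonincreasing and integrable on $(0,1)$, put $F(t)=\int_0^th$, and assume that $F(1/2)=1$. Let $g=hF^{-\kappa}$. There is a log concave probability measure on $\R^2$ with $I_\mu(t)\simeq tF(t)^{-\kappa}$ such that, for all $f\in Lip(\R^2)$ and a suitable $c=c(f)$,
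\[
|\nabla f|^{**}\le g^{**}\quad\Longrightarrow\quad(f-c)^{**}\preceq h^{**}.
\]
\end{proposition}

\begin{proof}
The function $\rho=F^\kappa$ satisfies the assumptions of Section \ref{s:model}. The function $g$ is nonincreasing, and $g^{**}=h^{**}F^{-\kappa}/(1-\kappa)$. The numbers $m_k=h^{**}(t_k)=2^{-k/\kappa}/t_k$ are nondecreasing. Let
\[
\cR=\{0\}\cup\{k\ge1:\lfloor\log_2m_k\rfloor>\lfloor\log_2m_{k-1}\rfloor\},
\]
and let the intervals $P$ be singletons. For $P=\{k\}$ we have $m_k\le2m_p$, and so $t_p/t_k\le2^{1+k/\kappa}$. Hence $\delta_P=2^{-k}(y_k-y_p)\preceq k2^{-k}$, and (\ref{room}) holds for a large $R_0=R_0(\kappa)$.

By Proposition \ref{p:model} it suffices to prove that $T_tg\preceq h^{**}(t)$ for $t\le1/2$. The range $t>1/2$ then follows from $h^{**}(1/2)\le2h^{**}(t)$.

Since $F(s)\le F(t)s/t$ for $s\ge t$,
\begin{equation}\label{E1}
\rho(t)\int_t^1g^{**}(s)\frac{ds}s\preceq F(t)\,t^{\kappa-1}\int_t^\infty s^{-1-\kappa}ds\preceq h^{**}(t).
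\end{equation}
This also accounts for all $\varphi_k$ with $t_k<t$, since they are bounded by $\rho(t)$. If $t\le t_k$, use (\ref{E1}) on $[t_k,1]$ and (\ref{phi}) on $[t,t_k]$. We get
\begin{equation}\label{E2}
\int_t^1g^{**}\varphi_k\frac{ds}s\preceq h^{**}(t_k)+h^{**}(t)\int_t^{t_k}\Big(\frac s{t_k}\Big)^{1/2-\kappa}\frac{ds}s\preceq h^{**}(t).
\end{equation}
This accounts for the one index in $P$.

Let $k_0<\dots<k_J$ be the elements of $\cR$ with $t_k\ge t$. Since $4^kt_k$ decreases, $\varphi_{k_j}\le\varphi_{k_{j+1}}$ on $(0,t_{k_{j+1}}]$. Therefore
\[
\max_j\varphi_{k_j}\le\varphi_{k_J}+\sum_{j<J}\varphi_{k_j}\chi_{[t_{k_{j+1}},1]} .
\]
By (\ref{E2}), these indices contribute $\preceq h^{**}(t)+\sum_{j\le J}m_{k_j}$. The numbers $m_{k_j}$ lie in distinct dyadic intervals and do not exceed $h^{**}(t)$. So their sum is at most $4h^{**}(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Y}, $(3)\Rightarrow(1)$]
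Suppose that $\underline\alpha_Y=0$, so that $Q$ is unbounded on $Y$. For $v\ge0$ we have
\[
(Qv)^{**}(t)=\int_0^1\frac{v(s)\,ds}{\max\{s,t\}}\le(Qv^*)^{**}(t).
\]
Hence there are nonincreasing $h_j\ge0$ with $\|h_j\|_Y\le1$ and $\|Qh_j\|_Y\ge4^j$. A multiple $h$ of $1+\sum_j2^{-j}h_j$ satisfies the assumptions of Proposition \ref{p:h}, with $h\in Y$ and $Qh\notin Y$.

Take $\mu$ and $g$ from that proposition, with $\kappa=1/4$. Let $X$ be the Marcinkiewicz space with norm $\|v\|_X=\sup_sv^{**}(s)/g^{**}(s)$. Then $\|f-c\|_Y\preceq\|h\|_Y\||\nabla f|\|_X$, so (\ref{poin}) holds. On the other hand $g\in X$, and
\[
Q_{I_\mu}g(t)\simeq\int_t^{1/2}h(s)\frac{ds}s,\qquad t<1/2 .
\]
The right side differs from $Qh$ by a bounded function. Thus $Q_{I_\mu}g\notin Y$.
\end{proof}

\begin{example}
Let $N>2$, $\kappa=1/N$ and $h\equiv2$. Then $\cR=\{0\}$, the measure is supported on a disc, $I_\mu(t)\simeq t^{1-1/N}$, and $\|f-m\|_{L^\infty}\preceq\||\nabla f|\|_{L^{N,\infty}}$. For $g(t)=t^{-1/N}$ the function $S_{I_\mu}g$ is bounded, whereas $Q_{I_\mu}g(t)\simeq\log(1/t)$ near $0$.
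\end{example}

\subsection{Profiles with $\cH(I)=\infty$}
\begin{proof}[Proof of Theorem \ref{t:I}(b)]
We may assume that $\theta<1$ and $\rho(1/2)=1$. Since $\cH(I)=\infty$, all the $t_k$ exist. So Section \ref{s:model} applies with $\kappa=1-\theta$. Take $R_0=8$.

\emph{Choice of the data.} We construct integers $0=n_0<a_1<n_1<a_2<\cdots$. At step $j$, let $M$ be large, and choose $n_j$ such that
\[
\sum_{k\le n_j}c_k\ge M+2j+n_{j-1},\qquad\text{where }c_k=\frac{\ell_k}{L_k}\le1,\quad L_k=\max_{k\le i\le n_j}\ell_i .
\]
Going down from $n_j$, cut off $j$ consecutive intervals $P$, each with $1\le\sum_{k\in P}c_k\le2$. Call their union $(a_j,n_j]$, and put the integers of $(n_{j-1},a_j]$ into $\cR$. Then $\sum_{n_{j-1}<k\le a_j}c_k\ge M$, and in particular $a_j\ge M$. Since $L_k$ is nonincreasing,
\begin{equation}\label{stretch}
\sum_{a_j<k\le n_j}\ell_k\le2jL_{a_j},\qquad\sum_{n_{j-1}<k\le a_j}\ell_k\ge ML_{a_j}.
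\end{equation}
By (\ref{sigma}), each of the $j$ new intervals has $\delta_P/R_P\preceq j/M$. For large $M$ they contribute at most $2^{-j-2}$ to the sum in (\ref{room}).

Define
\[
\lambda_j=t_{a_j}^{-1/4},\qquad\gamma_j=\sum_{a_j<k\le n_j}L_k^{-1}\chi_{(t_k,t_{k-1}]}+L_{n_j}^{-1}\chi_{(0,t_{n_j}]}.
\]
By increasing $M$ we also ensure that $M\ge2j$ and that
\begin{equation}\label{sparse}
t_{a_j}^{1/4}\le t_{n_{j-1}},\qquad\lambda_i\|\gamma_i\|_\infty\log(1/t_{a_j})\le\lambda_j\quad(i<j).
\end{equation}
Let $\mu$ be the measure given by Proposition \ref{p:model}, and write $T_{(j)}=T_{t_{n_j}}$.

\emph{The test functions.} The function $\gamma_j$ is nonincreasing, and
\begin{equation}\label{big}
Q_I\gamma_j(t_{n_j})=\sum_{a_j<k\le n_j}c_k\ge j .
\end{equation}
By (\ref{sigma}), $\gamma_j(s)\preceq1/\rho(s)\le(2s)^{-\kappa}$. Hence $\|\gamma_j\|_1\preceq t_{a_j}^{1/2}$.

We claim that $T_{(j)}\gamma_j\preceq1$. Let $t=t_{n_j}$, fix any $P$, and put $w=\rho_P+\rho(t)$. Since $w(s)/\sqrt s$ is nonincreasing, Fubini's theorem gives
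\[
\int_t^1\gamma_j^{**}w\frac{ds}s\le2w(t)\gamma_j^{**}(t)+2\int_t^1\gamma_jw\frac{ds}s .
\]
The first term is $\preceq\rho(t)/L_{n_j}\preceq1$. By (\ref{phi}), on $[t_i,t_{i-1}]$ we have $\varphi_k\preceq2^{-(1-2\kappa)|i-k|}\rho$ for every $k$. So the second term is
\[
\preceq\sum_{a_j<i\le n_j}c_i\Big(2^{-(1-2\kappa)\operatorname{dist}(i,\cR\cup P)}+2^{i-n_j}\Big).
\]
The set $\cR\cup P$ meets $(a_j,n_j]$ either in $P$ or not at all. In the first case the indices in $P$ contribute $\preceq\sum_{i\in P}c_i\le2$. In both cases the remaining terms are dominated by geometric series, since $c_i\le1$. This proves the claim.

Next, (\ref{phi}), (\ref{stretch}) and $\rho\le1$ give
\[
T_{(j)}1\preceq1+\sum_{k\le n_j}\ell_k\preceq\log(1/t_{a_j}).
\]
Also $T_{(i)}v\le2\|v\|_1/t_{n_i}$ for every $v$. Use the first bound when $i>j$, the second when $i<j$, and the claim when $i=j$. In view of (\ref{sparse}), we obtain
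\begin{equation}\label{cross}
\lambda_jT_{(i)}\gamma_j\preceq\lambda_i\qquad\text{for all }i,j .
\end{equation}

\emph{The spaces.} Define
\[
\|v\|_X=\sup_j\frac{T_{(j)}v}{\lambda_j},\qquad\|v\|_Y=\sup_j\frac{v^{**}(t_{n_j})}{\lambda_j}.
\]
These are r.i.\ Banach function norms. Indeed, they are suprema of r.i.\ norms with the Fatou property, they dominate multiples of the $L^1$ norm, and they are finite on constants. By (\ref{dir}), the Poincar\'e inequality (\ref{poin}) holds. By (\ref{cross}) and (\ref{big}),
\[
\|\lambda_j\gamma_j\|_X\preceq1,\qquad\|Q_I(\lambda_j\gamma_j)\|_Y\ge j .
\]
Since $I_\mu\simeq I$, the operator $Q_{I_\mu}:X\to Y$ is unbounded. The assertion on analyticity is part of Proposition \ref{p:model}.
\end{proof}

\begin{example}
Let $I(t)=t\log^\beta(A/t)$, with $\beta>0$ and $A$ so large that $I(t)/t^{3/4}$ increases on $(0,1/2]$. Then $\ell_k\simeq2^{k(1/\beta-1)}$, so $\cH(I)<\infty$ exactly when $\beta<1$. In particular, every convex space with a profile of Gaussian order is of isoperimetric Hardy type. For $\beta=1$ we have $\int_0dt/I(t)=\infty$. We obtain a \emph{smooth} convex space which is not of isoperimetric Hardy type, and this answers the question raised in \cite{MM}.
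\end{example}

\begin{remark}
The lower bound in (\ref{two}) cannot be improved in terms of the profile. Suppose that $\rho$ is as in Section \ref{s:model} and that $\sum_k\sqrt{2^{-k}y_k}<\infty$. This is the case for $t^{1-1/N}$ with $N>2$, and for $t\log^\beta(A/t)$ with $\beta>1$. We may then take $\cR=\{0\}$, singletons $P$, and $R_0$ large. Splitting the integrals at $t_k$ and using (\ref{phi}) gives
\[
T_tv\preceq\sup_{t\le s\le1/2}\rho(s)\int_s^1v^{**}(r)\frac{dr}r\preceq S_I(v^{**})(t)+\|v\|_1 .
\]
On this space, and for every $X$ on which $v\mapsto v^{**}$ is bounded, (\ref{poin}) is therefore equivalent to the boundedness of $S_I:X\to Y$ on nonincreasing functions.
\end{remark}

\begin{remark}
Theorem \ref{t:I}(b) fails for $\theta=1/2$. For $I(t)=\sqrt t$ we have $\cH(I)=\infty$. Small balls show that a convex space with $I_\mu\simeq\sqrt t$ has dimension $2$. Around an interior point $x_0$ of the support we then have $\mu(B(x_0,r))\simeq r^2$. Testing (\ref{poin}) with the functions
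\[
f(x)=\int_{\min\{d(x,x_0)^2,\varepsilon\}}^\varepsilon g(s)\frac{ds}{\sqrt s},
\]
for a small fixed $\varepsilon$ and bounded nonincreasing $g$, shows that the space is of isoperimetric Hardy type. We do not classify the remaining profiles which have $\cH(I)=\infty$ and satisfy the growth condition for no $\theta>1/2$.
\end{remark}

\section{Appendix: bibliographical notes}\label{s:notes}

The proof of Theorem \ref{t:sym} follows the truncation method of Maz'ya, as used in \cite{MM}. It was already understood that concavity can be relaxed in the direct implications. See Cianchi, Pick and Slav\'{\i}kov\'a \cite{CPS} for weighted Euclidean domains, Mart\'{\i}n and Ortiz \cite{MO} for convex estimators, and Nobili and Violo \cite{NV} for P\'olya--Szeg\H{o} inequalities with general weights on metric spaces. Lemma \ref{l:mono} is an elementary case of a result in \cite{CPS}. For Haj\l asz gradients, Mart\'{\i}n \cite{Ma} has shown that oscillation inequalities encode lower bounds for the measure of balls.

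The recovery of isoperimetry from weaker information under convexity goes back to Buser and Ledoux, and was developed systematically by E. Milman \cite{E1,E2,E3}. In the smooth case, Lemma \ref{l:u} is a reformulation of the tool used in \cite{E3}. The passage from concentration to isoperimetry in that paper can lose a factor $\log\log(1/t)$ (cf.\ \cite[Section 1.2]{E3}). Corollary \ref{c:single} shows that only a constant is lost if concentration is measured by $f^{**}-f^*$. Up to its constant, (\ref{fund}) was proved by semigroup methods in \cite{E2} for $X=L^q$ and Orlicz targets, with growth conditions when $q<2$. It was proved in \cite[Section 8]{MM} under an additional hypothesis on $X$. These results test one scale at a time, whereas Theorem \ref{t:rev}(2) treats all scales with one function.

Isoperimetric Hardy type was introduced in \cite{MM,MM2}. It is verified there for model spaces with nested isoperimetric sets, and irregular Euclidean domains are given as spaces where it fails. The equivalence between Sobolev and Hardy inequalities is also known for John domains and for certain product measures (cf.\ \cite{CPS}). We know of no earlier convex counterexample. The moving disc in Section \ref{s:model} is a continuous version of the classical chain of balls argument (cf.\ \cite{HaK}).

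\end{document}
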